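\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{A short count of pentagons in triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mubayi and Solymosi showed that a linear triple system with $n$ vertices and $m>100\,n^{3/2}$ edges contains at least $m^6/n^7$ pentagons. We prove this by a direct count that uses no auxiliary graphs, deletes no vertices, and needs only $m\ge n^{3/2}$.

The count extends to longer odd cycles. As a consequence, an $n$-vertex graph that is $\varepsilon$-far from triangle-free, where $\varepsilon\sqrt n$ is large in terms of $k\ge 2$, has $\Omega_k(\varepsilon^{2k+2}n^{2k+1})$ cycles of length $2k+1$. Mubayi and Solymosi had obtained the exponent $3k$ in place of $2k+2$.
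\end{abstract}

\section{Introduction}

This note is about counting odd cycles in linear triple systems. A triple system is {\em linear} if no two of its edges share two vertices. The {\em (linear) cycle} $C_\ell$ has $2\ell$ distinct vertices $v_1,\dots,v_\ell,w_1,\dots,w_\ell$ and the $\ell$ edges $v_iw_iv_{i+1}$, where $v_{\ell+1}=v_1$. A {\em pentagon} is a copy of $C_5$, not necessarily induced.

The largest pentagon-free linear triple system on $n$ vertices has $\Theta(n^{3/2})$ edges. The upper bound is due to Collier-Cartaino, Graber and Jiang~\cite{CGJ}. Constructions were found by Kostochka, Mubayi and Verstra\"ete (see~\cite{MS}) and by Ergemlidze, Gy\H ori and Methuku~\cite{EGM}. Jiang and Yepremyan~\cite{JY} raised the corresponding supersaturation problem, and Mubayi and Solymosi~\cite[Theorem~1.1]{MS} proved the following bound for $n>10$ and $m>100\,n^{3/2}$. Our purpose is to give a simpler proof, which also removes the factor $100$.

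\begin{theorem}\label{thm:main}
Every linear triple system with $n\ge 1$ vertices and $m\ge n^{3/2}$ edges contains at least $m^6/n^7$ pentagons.
\end{theorem}

The proof in~\cite{MS} attaches a graph $G_u$ to each vertex $u$, discards the sparse graphs, and prunes the others to large minimum degree. It then counts their three-edge paths by a second pruning, and shows by a case analysis that most of these paths yield pentagons. Independently, Gir\~ao, Hurley, Illingworth and Michel~\cite{GHIM} obtained a slightly weaker result in their work on asymmetric removal lemmas. Recently Zhang, Guo, Liu, Hu, Ma and Hong~\cite{Z} used weak regularity to improve the bound by an unbounded factor when $m/n^{3/2}\to\infty$ and $m/n^2\to0$. Their Section~2.1 contains a tidier form of the argument of~\cite{MS}. It replaces the case analysis by a greedy choice, but it still forms the auxiliary graphs, prunes them, and applies an inequality for their three-edge walks.

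We replace all three of those steps by one choice. A pentagon consists of an edge $ayx$ and two paths of length two, leading from a vertex $u$ to $x$ and to $y$. The difficulty is to ensure that $u$ has many paths to $x$ and to $y$ simultaneously. Now a path from $u$ that enters its last edge at $a$ may be viewed as ending at either $x$ or $y$. We let it end at whichever of the two receives {\em fewer} paths from $u$. If $q$ paths from $u$ still end at $x$, then each of them extends to about $q^2$ pentagons or more, and the theorem follows by summing $q^3$.

The same choice works for every longer odd cycle.

\begin{theorem}\label{thm:long}
For each $k\ge2$ there is $c_k>0$ such that every linear triple system with $n\ge1$ vertices and $m\ge k2^k n^{3/2}$ edges contains at least $c_k\,m^{2k+2}/n^{2k+3}$ copies of $C_{2k+1}$.
\end{theorem}

An $n$-vertex graph is {\em $\varepsilon$-far from triangle-free} if its triangles cannot all be destroyed by deleting fewer than $\varepsilon n^2$ edges. For large $n$, Gishboliner, Shapira and Wigderson~\cite{GSW} found $\Omega_k(\varepsilon^{4k+2}n^{2k+1})$ cycles of length $2k+1$ in such a graph. Mubayi and Solymosi~\cite[Theorem~1.3]{MS} lowered the exponent of $\varepsilon$ to $3k$, for $\varepsilon$ above a large multiple of $n^{-1/(3k)}$. Theorem~\ref{thm:long} gives the exponent $2k+2$, for $\varepsilon$ above a large multiple of $n^{-1/2}$ (Corollary~\ref{cor:far}).

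Some of the ingredients below are known. The underlying configuration, three paths from a common vertex to a common edge, is that of~\cite{MS}, and our $p(u,x)$ is the degree of $x$ in their $G_u$. Observation~\eqref{eq:three} and its greedy use appear in an equivalent form in~\cite[Lemma~3]{Z}. Assigning each edge of a graph to its end of smaller degree is a standard device; see Chiba and Nishizeki~\cite{CN}. What we add is that this device makes both the pruning and the walk inequality unnecessary.

\section{Proof of Theorem~\ref{thm:main}}

Let $H$ be the triple system, let $d(a)$ be the degree of a vertex $a$, and write $t_+=\max\{t,0\}$.

\begin{proof}
A {\em path from $u$ to $x$} is a sequence $(u,b,a,y,x)$ of five distinct vertices such that $uba$ and $ayx$ are edges. Let $p(u,x)$ be the number of these paths. Given $u$ and $x$, any one of the inner vertices $b,a,y$ determines the other two, by linearity. Therefore
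\begin{equation}\label{eq:three}
\text{each vertex other than $u$ and $x$ lies on at most three paths from $u$ to $x$.}
\end{equation}

The paths come in pairs of {\em twins}, $(u,b,a,y,x)$ and $(u,b,a,x,y)$. {\em Mark} exactly one path in each pair: the first if $p(u,x)<p(u,y)$, the second if $p(u,y)<p(u,x)$, and either one in case of a tie. Let $q(u,x)$ be the number of marked paths from $u$ to $x$. Then
\begin{equation}\label{eq:key}
q(u,x)\le p(u,x)\le p(u,y)\qquad\text{for every marked path $(u,b,a,y,x)$.}
\end{equation}
A pair of twins is specified by the vertex $a$, an ordered pair of distinct edges through $a$, and one of two choices for $u$ in the first edge. Since $\sum_a d(a)=3m\le\binom n2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:total}
\sum_{u,x}q(u,x)=\sum_a 2d(a)\bigl(d(a)-1\bigr)\ge \frac{18m^2}{n}-6m\ge\frac{18m^2}{n}-n^2 .
\end{equation}

Fix a marked path $(u,b,a,y,x)$. Choose any path $P$ from $u$ to $x$ that avoids $a$ and $y$. Then choose any path $Q$ from $u$ to $y$ that avoids $a$, $x$ and the three inner vertices of $P$. At most five vertices are forbidden at each step, so \eqref{eq:three} and \eqref{eq:key} leave at least $q(u,x)-15$ options each time. The paths $P$ and $Q$ and the edge $ayx$ form a pentagon.

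Each pentagon arises at most five times, since we can recover all the choices from the pentagon and its degree-two vertex $u$. Indeed, the edge opposite $u$ gives $a$ and $\{x,y\}$, and the edge of $H$ through $u$ and $a$ gives $b$. This identifies the pair of twins, hence the marked path, and hence $P$ and $Q$.

Let $N$ be the number of pentagons. By \eqref{eq:total} and the convexity of $t\mapsto(t-15)_+^3$, applied over all $n^2$ ordered pairs $(u,x)$,
\[
5N\ \ge\ \sum_{u,x}q(u,x)\bigl(q(u,x)-15\bigr)_+^2\ \ge\ \sum_{u,x}\bigl(q(u,x)-15\bigr)_+^3\ \ge\ n^2\left(\frac{18m^2}{n^3}-16\right)_+^3 .
\]
As $m^2\ge n^3$, the right side is at least $n^2(2m^2/n^3)^3=8m^6/n^7$.
\end{proof}

\section{Generalization to longer cycles}

For longer paths we need a substitute for \eqref{eq:three}. We obtain one by allowing the same number of exits from every vertex.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
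Put $d=\lceil m/n\rceil\ge k2^k\sqrt n$. Repeatedly deleting vertices of degree less than $m/n$ destroys fewer than $m$ edges. It therefore leaves a nonempty system with $n'\le n$ vertices and minimum degree at least $d$, and we work in this system. For each vertex $v$, fix a set $E_v$ of exactly $d$ edges through $v$.

A {\em path from $v_0$ to $v_k$} now means a sequence $(v_0,w_1,v_1,\dots,w_k,v_k)$ of distinct vertices with $v_{i-1}w_iv_i\in E_{v_{i-1}}$ for $1\le i\le k$. When we extend a sequence from $v_{i-1}$, each earlier vertex rules out at most one edge of $E_{v_{i-1}}$. This leaves at least $2(d-2k)\ge d$ options for $(w_i,v_i)$, so there are at least $n'd^k$ paths.

Let $\Delta=(2d)^{k-2}$. We claim that
\begin{equation}\label{eq:spread}
\text{at most $\Delta$ paths have given ends and a given vertex in a given inner position.}
\end{equation}
By linearity, a path with given ends is determined by $v_1,\dots,v_{k-1}$. Choosing these in order, we have at most $2d$ options for each, and one of them is forced. The forced vertex is $v_i$ if the given position is that of $v_i$ or $w_i$ with $i<k$, and it is $v_{k-1}$ if the given position is that of $w_k$. This proves \eqref{eq:spread}. In particular, each vertex other than $u$ and $x$ lies on at most $(2k-1)\Delta$ paths from $u$ to $x$.

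Exchanging the last two vertices of a path gives another path, its twin. Define $p$, the marking and $q$ as in Section~2, so that $q(u,x)\le p(u,x)\le p(u,y)$ for each marked path $(u,\dots,a,y,x)$. Put $r(u,x)=q(u,x)/\Delta$. Half of the paths are marked, so the average of $r$ over all ordered pairs of vertices is at least
\begin{equation}\label{eq:average}
\frac{n'd^k}{2\Delta (n')^2}=\frac{2d^2}{2^kn'}\ge\frac{d^2}{2^kn'}+4k^2 .
\end{equation}

By \eqref{eq:spread}, the marked paths from $u$ to $x$ have at least $r(u,x)$ different endings $(a,y,x)$. Fix one such ending. Choose a path $P$ from $u$ to $x$ that avoids $a$ and $y$, and then a path $Q$ from $u$ to $y$ that avoids $a$, $x$ and the $2k-1$ inner vertices of $P$. At each step the number of options is at least
\[
q(u,x)-(2k+1)(2k-1)\Delta\ \ge\ \Delta\bigl(r(u,x)-4k^2\bigr).
\]
Together with the edge $ayx$, these two paths form a copy of $C_{2k+1}$. The copy and the pair $(u,x)$ determine $a$, $y$, $P$ and $Q$, and a given copy admits at most $2(2k+1)$ pairs $(u,x)$. By convexity and \eqref{eq:average}, the number $N$ of copies satisfies
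\[
(4k+2)N\ \ge\ \Delta^2\sum_{u,x}\bigl(r(u,x)-4k^2\bigr)_+^3\ \ge\ \Delta^2(n')^2\left(\frac{d^2}{2^kn'}\right)^3=\frac{d^{2k+2}}{2^{k+4}\,n'} .
\]
Since $d\ge m/n$ and $n'\le n$, we may take $c_k=2^{-k-4}/(4k+2)$.
\end{proof}

The passage from triple systems to graphs is the usual one, as in~\cite{MS}.

\begin{corollary}\label{cor:far}
Let $k\ge2$ and $\varepsilon\ge 3k2^kn^{-1/2}$. Every $n$-vertex graph $G$ that is $\varepsilon$-far from triangle-free has at least $c_k(\varepsilon/3)^{2k+2}n^{2k+1}$ cycles of length $2k+1$.
\end{corollary}

\begin{proof}
A maximal family of edge-disjoint triangles of $G$ is a linear triple system $H$, say with $m$ triples. Every triangle of $G$ uses one of the $3m$ edges that these triples cover, so $m\ge\varepsilon n^2/3\ge k2^kn^{3/2}$. The degree-two vertices of a copy of $C_{2k+1}$ in $H$, in their cyclic order, form a cycle of length $2k+1$ in $G$. By linearity this cycle determines the copy. Now apply Theorem~\ref{thm:long}.
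\end{proof}

\end{document}
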